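\documentclass[11pt]{article}
\usepackage[hmargin=2.4cm,vmargin=2.2cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{deff}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pl}{\mathbb{P}^{\lambda}}
\newcommand{\El}{\mathbb{E}^{\lambda}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Cl}{\mathcal{O}}
\newcommand{\ind}{\boldsymbol{1}}

\begin{document}

\title{Restart points and percolation for the Gaussian free field\\ on Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Drewitz, Gallo and Pr\'evost proved that the critical parameter $h_*$ for level set percolation of the Gaussian free field is strictly positive on supercritical Galton--Watson trees with random conductances of finite mean. We give a short and elementary proof, which needs neither random interlacements nor an isomorphism theorem. A reflection identity shows that the cable sign cluster of the root has, on average, infinitely many neighbors from which the field can be restarted. Bonferroni's inequality turns this into percolation above a positive level. As a byproduct we remove the moment assumption on the conductances, which answers a question of the same authors.
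\end{abstract}

\section{Introduction}

This article is concerned with percolation of the level sets of the Gaussian free field on supercritical Galton--Watson trees. An argument of Bricmont, Lebowitz and Maes \cite{BLM} shows that the critical level $h_*$ is non-negative on transient graphs. The strict inequality $h_*>0$ is more delicate. On $\Z^d$ it was obtained for large $d$ in \cite{RS} and for all $d\ge3$ in \cite{DPR}, and on regular trees in \cite{Sz}. It fails on some transient trees, see \cite{AS}.

For Galton--Watson trees with unit conductances and mean offspring $m$, Ab\"acherli and Sznitman \cite{AS} proved that $h_*>0$ if $m>2$, and asked whether $m>1$ is enough. Drewitz, Gallo and Pr\'evost \cite{DGP} showed that it is, even for random conductances of finite mean. They build the tree along random walk trajectories, embed these trajectories in random interlacements, show that the resulting set is stable under noise, and return to the free field by an isomorphism theorem. Our purpose is to give a direct proof, which relies only on the Markov property of the field and on textbook facts about branching processes and electrical networks.

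\subsection{Main result}

Let $\nu$ be the law of a sequence $(\lambda_i)_{i\in\N}$ such that $\lambda_i\in(0,\infty)$ for $i\le N$ and $\lambda_i=0$ for $i>N$, where $N$ is a finite random integer. The $\lambda_i$ may depend on each other in any way. We consider the weighted Galton--Watson tree $\T$ in which each vertex draws an independent sequence with law $\nu$ and has $N$ children, joined to it by edges of conductances $\lambda_1,\dots,\lambda_N$. We assume throughout that
\begin{equation}\label{eq:super}
m:=\EE^\nu[N]\in(1,\infty].
\end{equation}
Almost surely on survival, $\T$ is transient. Given $\T$, the Gaussian free field $(\varphi_x)_{x\in\T}$ is then the centered Gaussian field whose covariance is the Green function of $\T$. We set $E^{\ge h}:=\{x\in\T:\varphi_x\ge h\}$ and
\[
h_*(\T):=\inf\big\{h\in\R:\text{ given $\T$, all connected components of $E^{\ge h}$ are a.s.\ bounded}\big\}.
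\]

\begin{thm}\label{thm:main}
Under \eqref{eq:super}, there is a deterministic $h>0$ such that, almost surely on the survival of $\T$, the set $E^{\ge h}$ has an unbounded connected component. In particular, $h_*(\T)\ge h>0$ almost surely on survival.
\end{thm}

Under the additional assumption $\EE^\nu[\sum_i\lambda_i]<\infty$, this is \cite[Theorem~1.1]{DGP}. Whether that assumption can be dropped when $m\in(1,2]$ is asked in \cite{DGP}, just after the statement. Our main argument requires only that
\begin{equation}\label{eq:H}
\EE^\nu\big[\,|\{i:\lambda_i>K\}|\,\big]<1\quad\text{for all large enough }K.
\end{equation}
This holds in the setting of \cite{DGP}, because the left-hand side is at most $\EE^\nu[\sum_i\lambda_i]/K$. By dominated convergence it also holds whenever $m<\infty$. The remaining case $m=\infty$ is covered by the easy argument for $m>2$ from \cite[Section~3]{DGP}. The further results of \cite{DGP}, on stability under noise and on transience, are not discussed here.

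\subsection{Outline of the proof}

Start the field from the value $1$ at the root. Following Lupu \cite{Lu}, open an edge of conductance $\kappa$ whose endpoints carry the values $u,v>0$ with probability $1-e^{-2\kappa uv}$, and let $\Cl$ be the open cluster of the root. It is the trace on $\T$ of a sign cluster of the field on the cable system, although we never need that description. We call a vertex a \emph{restart point} if it lies on the outer boundary of $\Cl$ and the field there is at least $1$. The field is positive on the path to a restart point, and below it the field dominates one started afresh from $1$. Moreover, no restart point is an ancestor of another.

The first step is to show that the expected number of restart points is infinite. By a reflection identity, a vertex $x$ with a suitable neighborhood is the parent of a restart point with probability at least a constant times $r_x$, where $r_x$ is proportional to the probability that a random walk excursion from the root visits $x$. Since an excursion can be infinite, these numbers have an infinite sum. We can therefore keep only finitely many candidates, ask that the field stay above a small $h>0$ on the way to them, and still have a mean of at least $2$.

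The restart points do not generate a Galton--Watson process, since the law of the field above a vertex depends on the tree below it. However, our lower bound on the probability to restart at $y$ does not depend on the tree below $y$, as long as the total conductance from $y$ to its children is bounded. In the second step, this and Bonferroni's inequality give $p_n\ge2p_n-Mp_n^2$, where $p_n$ is essentially the annealed probability to reach generation $n$ above level $h$, and $M$ is a constant. Hence $p_n\ge1/M$ for all $n$.

Several ingredients have been used before. The rule for opening edges is Lupu's, and our reflection identity is an instance of the sign symmetry behind his two-point formula \cite[Proposition~5.2]{Lu}. The gap between discrete and cable connectivity is also what is exploited, by other means, in \cite{DPR}. Chang, Du and Li \cite{CDL} enhance critical cable clusters to prove percolation of loop soups, building on the method of Duminil-Copin and Tassion \cite{DCT}, and \eqref{eq:finite} below is a finite-size criterion in the same spirit. For loop soups on the cable system of Galton--Watson trees, see the recent work of M\"onch \cite{Mo}. Estimating survival probabilities by Bonferroni's inequality is classical; see \cite{Mi} for Bernoulli percolation on Galton--Watson trees.

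Section~\ref{sec:notation} collects notation and standard facts. Section~\ref{sec:warm} recalls the case $m>2$, and can be skipped by a reader interested only in the setting of \cite{DGP}. The two steps above are carried out in Sections~\ref{sec:restart} and~\ref{sec:perco}.

\section{Notation and definitions}\label{sec:notation}

\subsection{Galton--Watson trees}

Let $\X=\bigcup_{n\ge0}\N^n$ be the set of finite words, with root $\emptyset$. We write $xi$ for the $i$-th child of $x$, $x^-$ for its parent, and $z\succeq x$ if $z$ is $x$ or a descendant of $x$. The path from $\emptyset$ to $x$ is denoted by $[\emptyset,x]$, or by $(\emptyset,x]$ if the root is omitted. A \emph{ray} is an infinite descending path starting at the root of the tree under consideration.

Under $\PP$, each $x\in\X$ carries a sequence $\Lambda_x=(\lambda_{x,xi})_{i\in\N}$ with law $\nu$, a standard normal variable $Z_x$, and a uniform variable $U_x$ on $(0,1)$, all of them independent. We do not condition $\PP$ on survival. We write $\Pl$ for the conditional law given $(\Lambda_x)_{x\in\X}$, and set
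\[
\kappa_x:=\lambda_{x^-,x}\quad(\kappa_\emptyset:=0),\qquad
\lambda_{x,+}:=\sum_{i}\lambda_{x,xi},\qquad
\lambda_x:=\kappa_x+\lambda_{x,+}.
\]
For every $x\in\X$, let $\T_x$ be the weighted tree of those $z\succeq x$ which are joined to $x$ by edges of positive conductance. It is a function of $(\Lambda_z)_{z\succeq x}$ and a copy of $\T:=\T_\emptyset$. We say that a random variable \emph{ignores} $\T_x$ if it is a function of $(\Lambda_z)_{z\not\succeq x}$. Such a variable, for instance $\kappa_x$, is independent of $\T_x$.

On survival, the generation sizes of $\T$ a.s.\ tend to infinity. Given the first $n$ generations, the subtrees rooted in generation $n$ are independent copies of $\T$. Therefore,
\begin{equation}\label{eq:somewhere}
\begin{gathered}
\text{if $\T$ has a given property with positive probability, then}\\
\text{a.s.\ on survival $\T_x$ has this property for some $x\in\T$.}
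\end{gathered}
\end{equation}

Let $C_x$ be the effective conductance from $x$ to infinity in $\T_x$, so that $0\le C_x\le\lambda_{x,+}$. If we keep only the edges $\{x,xi\}$ with $i\le k$ and $\lambda_{x,xi}\ge1/k$, then for large $k$ the component of the root is still a supercritical Galton--Watson tree. Simple random walk on such a tree is a.s.\ transient on survival \cite[Theorem~3.5 and Corollary~5.10]{LP}. Rayleigh's monotonicity principle thus gives
\begin{equation}\label{eq:transient}
\PP(C_\emptyset>0)>0,
\end{equation}
and by \eqref{eq:somewhere}, $\T$ is a.s.\ transient on survival.

\subsection{Gaussian free field}

Under $P_x$, let $(X_n)_{n\ge0}$ be the random walk on $\T$ started at $x$, which chooses edges with probability proportional to their conductances. Let $H_A=\inf\{n\ge0:X_n\in A\}$, $H_x=H_{\{x\}}$ and $\widetilde H_x=\inf\{n\ge1:X_n=x\}$. Suppose that $\T$ is transient. For $V\subset\T$ let
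\[
g_V(x,y):=\frac1{\lambda_y}E_x\Big[\sum_{n<H_{\T\setminus V}}\ind_{\{X_n=y\}}\Big],\qquad g:=g_\T .
\]
For $x\in V$, the number $1/g_V(x,x)$ is the effective conductance between $x$ and $(\T\setminus V)\cup\{\infty\}$, see \cite[Chapter~2]{LP}. The free field $\varphi$ has covariance $g$. Its Markov property states that, if $V$ has finite outer boundary, then
\begin{equation}\label{eq:markov}
\begin{gathered}
\xi^V_x:=\varphi_x-E_x\big[\varphi_{X_{H_{\T\setminus V}}};\,H_{\T\setminus V}<\infty\big],\quad x\in\T,\\
\text{is a centered Gaussian field with covariance $g_V$, independent of }(\varphi_z)_{z\notin V}.
\end{gathered}
\end{equation}
For $y\ne\emptyset$ we have $P_y(H_{y^-}<\infty)=\kappa_y/(\kappa_y+C_y)$ and $g_{\T_y}(y,y)=1/(\kappa_y+C_y)$. By \eqref{eq:markov} with $V=\T_y$, we can and do construct $\varphi$ from $\varphi_\emptyset=\sqrt{g(\emptyset,\emptyset)}Z_\emptyset$ and the usual recursion (cf.\ \cite[Lemma~1.1]{AS})
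\begin{equation}\label{eq:rec}
\varphi_y=\frac{\kappa_y}{\kappa_y+C_y}\,\varphi_{y^-}+\frac{Z_y}{\sqrt{\kappa_y+C_y}} .
\end{equation}

This recursion makes sense without transience. For each $x\in\X$, let $\psi^x$ be its solution on $\T_x$ with initial value $\psi^x_x=1$, and let $\psi:=\psi^\emptyset$. The pair $(\T_x,\psi^x)$ is a copy of $(\T,\psi)$, and is a function of $(\Lambda_z)_{z\succeq x}$ and $(Z_z)_{z\succeq x,\,z\ne x}$. As \eqref{eq:rec} is increasing in the value at the parent, for $x\in\T$ we have
\begin{equation}\label{eq:mono}
\varphi_x\ge1\ \Rightarrow\ \varphi\ge\psi^x\text{ on }\T_x,
\qquad\qquad
\psi_x\ge1\ \Rightarrow\ \psi\ge\psi^x\text{ on }\T_x.
\end{equation}
Up to a zero-one law, Theorem~\ref{thm:main} amounts to finding $h>0$ such that
\[
\theta(h):=\PP(\psi\ge h\text{ along some ray of }\T)>0 .
\]

\section{Warm up: mean offspring larger than two}\label{sec:warm}

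The following argument is taken from \cite[Section~3]{DGP}. We need it only when \eqref{eq:H} fails, in which case $m=\infty$.

\begin{prop}\label{prop:warm}
If $m\in(2,\infty]$, then $\theta(h)>0$ for some $h>0$.
\end{prop}

\begin{proof}
Choose $K$ with $\EE^\nu[N;\sum_i\lambda_i\le K]>2$, and then $h\in(0,1]$ such that the product of this expectation with $\PP(Z_\emptyset\ge h\sqrt{2K})$ exceeds one. Let a vertex $x$ keep all its children if $\lambda_{x,+}\le K$ and $Z_x\ge h\sqrt{2K}$, and none otherwise. This defines a supercritical Galton--Watson tree, which contains a ray with positive probability. Every $y\neq\emptyset$ on such a ray satisfies $\kappa_y+C_y\le\lambda_{y^-,+}+\lambda_{y,+}\le2K$ and $Z_y\ge h\sqrt{2K}$. By \eqref{eq:rec} and induction, $\psi\ge h$ along the ray.
\end{proof}

\section{Restart points}\label{sec:restart}

In this section we define restart points, bound the probability of finding one at a given place, and show that these bounds have an infinite sum.

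\subsection{The open cluster of the root}

Call the edge $\{y^-,y\}$ of $\T$ \emph{open} if $U_y>\exp(-2\kappa_y\psi_{y^-}\psi_y)$, and \emph{closed} otherwise. Let $\Cl$ be the set of vertices joined to $\emptyset$ by open edges, including $\emptyset$. An open edge has $\psi_{y^-}\psi_y>0$, so $\psi>0$ on $\Cl$.

\begin{deff}
A vertex $y\in\T\setminus\{\emptyset\}$ is a \emph{restart point} if $y^-\in\Cl$, $y\notin\Cl$ and $\psi_y\ge1$.
\end{deff}

All strict ancestors of a restart point belong to $\Cl$, and hence
\begin{equation}\label{eq:antichain}
\text{no restart point is a strict ancestor of another one.}
\end{equation}

Let $q_y(u,\cdot)$ be the density under $\Pl$ of $\psi_y$ given $\psi_{y^-}=u$. By \eqref{eq:rec}, it is Gaussian with mean $\kappa_yu/(\kappa_y+C_y)$ and variance $1/(\kappa_y+C_y)$, so that $q_y(u,-v)=e^{-2\kappa_yuv}q_y(u,v)$. Thus, given $y^-\in\Cl$ and $\psi_{y^-}=u>0$, the density of $\psi_y$ at a point $v>0$ splits into
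\begin{equation}\label{eq:split}
q_y(u,v)-q_y(u,-v)\ \text{ on }\{y\in\Cl\}
\qquad\text{and}\qquad
q_y(u,-v)\ \text{ on }\{y\notin\Cl\}.
\end{equation}
This yields the following reflection identity.

\begin{lemma}\label{lem:reflection}
For all $x\in\T$ and all bounded, measurable and odd $f:\R\to\R$,
\[
\El[f(\psi_x);\,x\in\Cl]=\El[f(\psi_x)].
\]
\end{lemma}

\begin{proof}
We use induction on the generation of $x$, the case $x=\emptyset$ being trivial. For $x\ne\emptyset$, the function $Qf(u):=\int_\R f(v)q_x(u,v)\,dv$ is bounded, and it is odd because $q_x(-u,-v)=q_x(u,v)$. Since $f$ is odd, we also have $Qf(u)=\int_0^\infty f(v)\big(q_x(u,v)-q_x(u,-v)\big)\,dv$. By \eqref{eq:split} and the induction hypothesis,
\[
\El[f(\psi_x);\,x\in\Cl]=\El[Qf(\psi_{x^-});\,x^-\in\Cl]=\El[Qf(\psi_{x^-})]=\El[f(\psi_x)].\qedhere
\]
\end{proof}

\subsection{Counting restart points}

We look for restart points among first children $x1$. The second child $x2$ serves to bound $C_x$ from below without revealing $\T_{x1}$.

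\begin{deff}
Let $K>0$. A vertex $x\in\X$ is a \emph{fork} if $\lambda_{x,+}\le K$, $\kappa_{x2}\ge2/K$ and $C_{x2}\ge2/K$.
\end{deff}

Being a fork is a property of $\T_x$ which ignores $\T_{x1}$. By the series law,
\begin{equation}\label{eq:fork}
1/K\le C_x\le K\quad\text{if $x$ is a fork}.
\end{equation}
For $x\in\X\setminus\{\emptyset\}$, put $r_x:=\lambda_\emptyset P_\emptyset(H_x<\widetilde H_\emptyset)$ if $x\in\T$, and $r_x:=0$ otherwise. As the walk is stopped on reaching $x$, the variable $r_x$ ignores $\T_x$. We further set
\[
w_x:=r_x\,\ind_{\{\lambda_{\emptyset,+}\le K,\ \kappa_x\le K\}}\,\ind_{\{x\text{ is a fork}\}}
\qquad\text{and}\qquad
L_x:=\sum_{z\in(\emptyset,x]}\sqrt{\lambda_z}<\infty,
\]
and note that
\begin{equation}\label{eq:ignore}
\text{$w_x$ and $L_x$ ignore $\T_{x1}$.}
\end{equation}
Finally, for $h\in(0,1]$ we consider the event
\[
A_x^h:=\big\{\lambda_{\emptyset,+}\le K,\ \text{$x1$ is a restart point, and }\psi\ge h\text{ on }[\emptyset,x1]\big\}.
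\]

\begin{lemma}\label{lem:onepoint}
For each $K>0$ there is $c=c(K)>0$ such that, for all $x\in\X\setminus\{\emptyset\}$ and $h\in(0,1]$,
\[
\Pl(A_x^h)\ge(cw_x-hL_x)^+\quad\text{on the event }\{\lambda_{x1,+}\le K\}.
\]
\end{lemma}

\begin{proof}
We may assume that $w_x>0$. Then $\lambda_{\emptyset,+}\le K$, and $x\in\T$ is a fork with $\kappa_x\le K$ and $w_x=r_x$. In particular $x1\in\T$ and $\T$ is transient. The field $\psi$ has the law of $\varphi$ given $\varphi_\emptyset=1$, so by \eqref{eq:markov} the variable $\psi_x$ is Gaussian under $\Pl$, with mean and variance
\[
\mu=P_x(H_\emptyset<\infty)\in[0,1],\qquad \sigma^2=g_{\T\setminus\{\emptyset\}}(x,x).
\]
The effective conductance $\sigma^{-2}$ between $x$ and $\{\emptyset,\infty\}$ lies between $C_x$ and $C_x+\kappa_x$. Hence $1/K\le\sigma^{-2}\le2K$ by \eqref{eq:fork}. Decomposing at the last visit to $x$ before $H_\emptyset$, and then reversing the path, we find
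\[
\mu=\sigma^2\lambda_xP_x(H_\emptyset<\widetilde H_x)=\sigma^2r_x .
\]
It follows that $r_x\le2K$, and that the density $\rho$ of $\psi_x$ satisfies $\rho(-v)=e^{-2r_xv}\rho(v)$. Moreover, $\rho\ge(2\pi K)^{-1/2}e^{-4K}$ on $[1,2]$. We apply Lemma~\ref{lem:reflection} to $f=\ind_{[1,2]}-\ind_{[-2,-1]}$. Since $\psi>0$ on $\Cl$ and $1-e^{-2r_x}\ge2r_xe^{-4K}$, we get
\begin{equation}\label{eq:reach}
\Pl\big(x\in\Cl,\ \psi_x\in[1,2]\big)=\int_1^2\rho(v)\big(1-e^{-2r_xv}\big)\,dv\ge\frac{2e^{-8K}}{\sqrt{2\pi K}}\;r_x .
\end{equation}

Now let $y=x1$, and note that $\kappa_y+C_y\le\lambda_{x,+}+\lambda_{y,+}\le2K$. Given $x\in\Cl$ and $\psi_x=u\in[1,2]$, by \eqref{eq:split} the vertex $y$ is a restart point with probability
\[
\int_1^\infty q_y(u,-v)\,dv
=\Pl\Big(\frac{\kappa_yu}{\kappa_y+C_y}+\frac{Z_y}{\sqrt{\kappa_y+C_y}}\le-1\Big)
\ge\PP\big(Z_y\le-3\sqrt{2K}\big).
\]
Together with \eqref{eq:reach}, this gives $\Pl(y\text{ is a restart point})\ge cw_x$ for some $c=c(K)>0$.

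If $y$ is a restart point but $A_x^h$ fails, then $0<\psi_z<h$ for some $z\in(\emptyset,x]$. The densities $q_z(u,\cdot)$ are bounded by $\sqrt{\kappa_z+C_z}\le\sqrt{\lambda_z}$, so this has $\Pl$-probability at most $hL_x$.
\end{proof}

The next lemma is the only place where \eqref{eq:H} is used.

\begin{lemma}\label{lem:diverge}
Under \eqref{eq:super} and \eqref{eq:H}, there is $K>0$ such that $\PP(\emptyset\text{ is a fork})>0$ and
\[
\sum_{x\in\X\setminus\{\emptyset\}}\EE[w_x]=\infty .
\]
\end{lemma}

\begin{proof}
As $K\to\infty$, the probability that $\emptyset$ is a fork tends to $\nu(N\ge2)\,\PP(C_\emptyset>0)$, which is positive by \eqref{eq:super} and \eqref{eq:transient}. Fix $K$ for which this probability is positive and the inequality in \eqref{eq:H} holds. The descendants of any vertex along edges of conductance larger than $K$ then form a subcritical Galton--Watson tree. Hence a.s.\ every ray of $\T$ contains infinitely many $x$ with $\kappa_x\le K$.

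Suppose that $\emptyset$ is a fork. Then $\lambda_{\emptyset,+}\le K$, and $\T$ is transient, so $P_\emptyset(\widetilde H_\emptyset=\infty)>0$. The range of the walk is a.s.\ an infinite, locally finite tree, and thus contains a ray. Therefore, a.s.\ on the event that $\emptyset$ is a fork,
\[
\sum_{x\ne\emptyset}r_x\ind_{\{\lambda_{\emptyset,+}\le K,\ \kappa_x\le K\}}
=\lambda_\emptyset\,E_\emptyset\Big[\big|\{x\in\T\setminus\{\emptyset\}:\ \kappa_x\le K,\ H_x<\widetilde H_\emptyset\}\big|\Big]=\infty .
\]
The term indexed by $x$ on the left ignores $\T_x$, so it is independent of the event that $x$ is a fork. We conclude that
\[
\sum_{x\ne\emptyset}\EE[w_x]
=\PP(\emptyset\text{ is a fork})\;\EE\Big[\sum_{x\ne\emptyset}r_x\ind_{\{\lambda_{\emptyset,+}\le K,\ \kappa_x\le K\}}\Big]=\infty.\qedhere
\]
\end{proof}

\section{Percolation above a positive level}\label{sec:perco}

We now combine Lemmas~\ref{lem:onepoint} and~\ref{lem:diverge}, and then deduce Theorem~\ref{thm:main}.

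\begin{prop}\label{prop:perco}
Under \eqref{eq:super} and \eqref{eq:H}, we have $\theta(h)>0$ for some $h>0$.
\end{prop}

\begin{proof}
Take $K$ from Lemma~\ref{lem:diverge} and $c$ from Lemma~\ref{lem:onepoint}. As $h\downarrow0$, the variable $(cw_x-hL_x)^+$ increases to $cw_x$. By monotone convergence, we can fix a finite deterministic set $S\subset\X\setminus\{\emptyset\}$ and $h\in(0,1]$ such that
\begin{equation}\label{eq:finite}
\sum_{x\in S}\EE\big[(cw_x-hL_x)^+\big]\ge2 .
\end{equation}
For $y\in\X$ and $n\in\N$, let
\[
D_y^n:=\big\{\lambda_{y,+}\le K,\text{ and $\psi^y\ge h$ along some descending path of length $n$ from $y$ in $\T_y$}\big\}.
\]
The probability $p_n:=\PP(D_y^n)$ does not depend on $y$. It is positive: if $\emptyset$ is a fork, then $\lambda_{\emptyset,+}\le K$ and $\T$ is infinite, and $D_\emptyset^n$ occurs as soon as $n$ of the variables $Z_z$ along a path are large enough.

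Let $B_x:=A_x^h\cap D_{x1}^n$. On this event $\psi_{x1}\ge1$, so \eqref{eq:mono} gives $B_x\subset D_\emptyset^n$. Under $\Pl$, the event $A_x^h$ depends on $(Z_z,U_z)_{z\in(\emptyset,x1]}$, while $D_{x1}^n$ depends on the $Z_z$ strictly below $x1$, so these two events are independent. Furthermore, $\Pl(D_{x1}^n)$ is a function of $\T_{x1}$ which vanishes unless $\lambda_{x1,+}\le K$. By Lemma~\ref{lem:onepoint} and \eqref{eq:ignore},
\begin{equation}\label{eq:first}
\PP(B_x)\ge\EE\big[(cw_x-hL_x)^+\,\Pl(D_{x1}^n)\big]=\EE\big[(cw_x-hL_x)^+\big]\,p_n .
\end{equation}

Next, let $x\ne x'$. If one of $x1$ and $x'1$ is an ancestor of the other, then $B_x$ and $B_{x'}$ are disjoint by \eqref{eq:antichain}. Otherwise, $D_{x1}^n$ and $D_{x'1}^n$ depend on disjoint families of variables, and are independent under $\PP$. In both cases,
\begin{equation}\label{eq:second}
\PP(B_x\cap B_{x'})\le p_n^2 .
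\end{equation}
Bonferroni's inequality, together with \eqref{eq:finite}, \eqref{eq:first} and \eqref{eq:second}, now gives
\[
p_n\ge\PP\Big(\bigcup_{x\in S}B_x\Big)
\ge\sum_{x\in S}\PP(B_x)-\sum_{\substack{x,x'\in S\\ x\ne x'}}\PP(B_x\cap B_{x'})
\ge2p_n-|S|^2p_n^2 .
\]
Since $p_n>0$, we obtain $p_n\ge|S|^{-2}$ for every $n$. The events $D_\emptyset^n$ decrease in $n$, and by K\"onig's lemma, on their intersection $\psi\ge h$ along some ray. Hence $\theta(h)\ge|S|^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Either \eqref{eq:H} holds or $m=\infty$, so Proposition~\ref{prop:perco} or Proposition~\ref{prop:warm} provides $h>0$ with $\theta(h)>0$. By \eqref{eq:somewhere}, a.s.\ on survival, $\T$ is transient and contains a vertex $x$ with
\[
\Pl(\psi^x\ge h\text{ along some ray of }\T_x)>0 .
\]
Fix such conductances and such a vertex $x$, and let $G$ be the event that $E^{\ge h}$ has an unbounded component. Under $\Pl$, the event $\{\varphi_x\ge1\}$ has positive probability and is independent of $\psi^x$. Thus $\Pl(G)>0$ by \eqref{eq:mono}.

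It remains to recall why $\Pl(G)\in\{0,1\}$. Let $V\subset\T$ be finite. As $\T$ is locally finite, $G$ is determined by $(\varphi_z)_{z\notin V}$, so it is independent of the field $\xi^V$ in \eqref{eq:markov}. For each $z\in\T$,
\[
\El\big[(\varphi_z-\xi_z^V)^2\big]=g(z,z)-g_V(z,z)\longrightarrow0\quad\text{as }V\uparrow\T .
\]
Therefore $G$ is independent of $\varphi$ under $\Pl$, and hence of itself. We conclude that $\Pl(G)=1$ almost surely on survival. Since the level sets decrease with the level, this also gives $h_*(\T)\ge h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A.~Ab\"acherli and A.-S.~Sznitman. Level-set percolation for the Gaussian free field on a transient tree. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), 173--201.

\bibitem{BLM} J.~Bricmont, J.~L.~Lebowitz and C.~Maes. Percolation in strongly correlated systems: the massless Gaussian field. \emph{J. Stat. Phys.} 48 (1987), 1249--1268.

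\bibitem{CDL} Y.~Chang, H.~Du and X.~Li. Percolation threshold for metric graph loop soup. \emph{Bernoulli} 30 (2024).

\bibitem{DGP} A.~Drewitz, G.~Gallo and A.~Pr\'evost. Generating Galton--Watson trees using random walks and percolation for the Gaussian free field. \emph{Ann. Appl. Probab.} 34 (2024), 2844--2884.

\bibitem{DPR} A.~Drewitz, A.~Pr\'evost and P.-F.~Rodriguez. The sign clusters of the massless Gaussian free field percolate on $\Z^d$, $d\ge3$ (and more). \emph{Comm. Math. Phys.} 362 (2018), 513--546.

\bibitem{DCT} H.~Duminil-Copin and V.~Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. \emph{Comm. Math. Phys.} 343 (2016), 725--745.

\bibitem{Lu} T.~Lupu. From loop clusters and random interlacements to the free field. \emph{Ann. Probab.} 44 (2016), 2117--2146.

\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

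\bibitem{Mi} M.~Michelen. Critical percolation and the incipient infinite cluster on Galton--Watson trees. arXiv:1806.00888 (2018).

\bibitem{Mo} C.~M\"onch. Loop soup percolation and boundary dimension on metric trees. arXiv:2610.12053 (2026).

\bibitem{RS} P.-F.~Rodriguez and A.-S.~Sznitman. Phase transition and level-set percolation for the Gaussian free field. \emph{Comm. Math. Phys.} 320 (2013), 571--601.

\bibitem{Sz} A.-S.~Sznitman. Coupling and an application to level-set percolation of the Gaussian free field. \emph{Electron. J. Probab.} 21 (2016), paper no.~35.

\end{thebibliography}

\end{document}
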